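\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\inv}{\operatorname{inv}}
\title{Plane paths in complete geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $\varepsilon>0$, the edges of any complete geometric graph on $n$ points can be partitioned into $O(n^{4/3+\varepsilon})$ crossing-free paths. This improves the bound $O(n^{3/2})$, which goes back to work of T\'oth from 2000. Our paths turn alternately left and right, and $O(n^{1+\varepsilon})$ of them suffice to partition all but $o(n^2)$ of the edges.
\end{abstract}

\section{Introduction}

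This paper concerns partitions of complete geometric graphs into paths without crossings. A \emph{geometric graph} has as its vertices a set of points in the plane, no three on a line, and as its edges straight segments between them. A path is \emph{plane} if its non-consecutive edges are disjoint. Let $p(n)$ be the least integer such that the edge set of every complete geometric graph on $n$ points can be partitioned into at most $p(n)$ plane paths.

\begin{problem}\label{problem}
Determine the order of magnitude of $p(n)$.
\end{problem}

Counting edges gives $p(n)\ge n/2$ for $n\ge2$, and $n/2$ paths suffice for an even number of points in convex position. The analogous problem for plane matchings was studied by Araujo, Dumitrescu, Hurtado, Noy and Urrutia~\cite{ADHNU}, who obtained the upper bound $O(n^{3/2})$. The same bound holds for $p(n)$, and to our knowledge it is the best one in the literature; see Dumitrescu, Pach, Saghafian and Scott~\cite{DPSS}. Those authors show that for uniformly random points in a square, with high probability $O(n\log n)$ plane paths cover all edges, where the paths may share edges. We show that the exponent $3/2$ can be lowered for every point set, with edge-disjoint paths:

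\begin{theorem}\label{main}
For every $\varepsilon>0$, $p(n)=O(n^{4/3+\varepsilon})$.
\end{theorem}

This is a partial solution of Problem~\ref{problem}: we do not determine the true exponent.

\medskip

{\bf Zigzags.} A \emph{zigzag} is a plane path which turns alternately to the left and to the right. All paths in our proof of Theorem~\ref{main} are zigzags. For points in convex position, Perles showed that a graph of average degree $d$ has a zigzag with at least $d$ edges; see F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}. For arbitrary points, T\'oth~\cite{Toth} proved that a geometric graph with no $k+1$ pairwise disjoint edges has $O(k^2n)$ edges. The corresponding bound for zigzags, which we prove in Proposition~\ref{sparse}, gives $p(n)=O(n^{3/2})$. We apply it only to the edges left over by the following theorem.

\begin{theorem}\label{almost}
Let $0<\gamma<1/2$ and $\varepsilon>0$. Every complete geometric graph on $n$ points contains $O(n^{1+\gamma+\varepsilon})$ edge-disjoint zigzags which together miss only $O(n^{2-\gamma+\varepsilon})$ edges.
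\end{theorem}

In particular, almost all edges can be partitioned into $O(n^{1+\varepsilon})$ zigzags, which is optimal apart from the factor $n^\varepsilon$.

The closest earlier result is due to Pach, Rubin and Tardos~\cite{PRT}, who found $n^{1-o(1)}$ pairwise crossing, or pairwise disjoint, edges in every dense geometric graph. Their method can be combined with T\'oth's theorem to save a small power of $n$ in the problem for matchings. We use their partial orders and their idea of repeatedly subdividing two sets which are almost mutually avoiding, in the sense of Aronov et al.~\cite{Aronov}. To this we add a cover of almost all edges by such pairs of sets, with the parameters needed for the exponent $4/3$, and a way of joining short zigzags into long ones without using any edge twice.

\medskip

{\bf Organization.} Section~\ref{zigzags} gives a way of decomposing a graph into trails, and two conditions under which these are zigzags. Section~\ref{linking} treats almost mutually avoiding pairs of sets, and Section~\ref{covering} produces such pairs. Theorems~\ref{main} and~\ref{almost} are proved in Section~\ref{proofs}.

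\medskip

{\bf Notation.} We assume that the points have distinct non-zero $x$-coordinates. A \emph{box} is a pair $\beta=(A,B)$ of sets of points, with $A$ to the left and $B$ to the right of the $y$-axis. Its \emph{size} is $|\beta|=\max\{|A|,|B|\}$, and its \emph{edges} are the segments $ab$ with $a\in A$ and $b\in B$. A \emph{graph in $\beta$} is a set $G$ of edges of $\beta$. The \emph{height} of an edge is the $y$-coordinate at which it meets the $y$-axis. Paths and trails are directed and have at least one edge.

For $a,a'\in A$, write $a<_B a'$ if $a'$ is strictly above the line $ab$ for every $b\in B$. For a single point $b$ this compares the slopes of $ab$ and $a'b$, so $<_B$ is a partial order on $A$. Define $<_A$ on $B$ in the same way. A line \emph{splits} a set if the set has points strictly on both sides of it. Thus distinct $a,a'\in A$ are incomparable exactly when the line $aa'$ splits $B$. An \emph{inversion} of $\beta$ is an incomparable pair in $(A,<_B)$ or in $(B,<_A)$, and $\inv(\beta)$ is the number of inversions.

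\section{Decomposing into zigzags}\label{zigzags}

\subsection{Rising trails}

A trail in a box is \emph{rising} if the heights of its edges increase. Such a trail turns left at its inner vertices in $B$ and right at those in $A$, so a rising plane path is a zigzag. The proof of the next proposition adapts the injection used in~\cite{FJKMV} to extend zigzags. We first orient the edges, so that each one is used exactly once.

\begin{proposition}\label{trails}
Let $G$ be a graph in a box, and let the edges at each vertex be partitioned into sets called runs. Then $G$ has a partition into rising trails such that consecutive edges of a trail lie in the same run at their common vertex, and each run accounts for at most three ends of trails.
\end{proposition}

\begin{proof}
List each run in order of height, and cut it into consecutive groups of two edges, except that the last group may have one edge. Each edge of $G$ belongs to two groups, one at each of its ends. This defines an auxiliary graph of maximum degree at most two whose vertices are the groups. Orient each of its paths and cycles consistently. Then every group of two edges has one entering and one leaving edge.

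If $e$ enters the $i$th group of a run, let $f(e)$ be the edge leaving the $(i+1)$th group of that run, when there is one. The partial map $f$ is injective and increases height, so its maximal orbits partition $G$ into rising trails. Within a run, a trail can start only at the first group, and can finish only at one of the last two groups.
\end{proof}

\subsection{Zigzags in sparse graphs}

We need the following form of T\'oth's bound~\cite{Toth}.

\begin{proposition}\label{sparse}
A graph $G$ in a box with $N$ points has a partition into at most $17\sqrt{N|G|}$ zigzags.
\end{proposition}

\begin{proof}
By the Erd\H{o}s--Szekeres Theorem, a sequence of $d$ distinct numbers has a monotone subsequence of length at least $\sqrt d$. By induction, it has a partition into at most $2\sqrt d$ monotone subsequences. At each vertex, list the edges by height and apply this to the $x$-coordinates of their other ends. We obtain increasing and decreasing runs, where single edges count as increasing. By the Cauchy--Schwarz inequality, there are at most $2\sqrt{2N|G|}$ runs in total.

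Divide $G$ into four graphs according to the kinds of runs containing an edge at its left and right ends, and apply Proposition~\ref{trails} to each of them. This gives at most $12\sqrt{2N|G|}\le17\sqrt{N|G|}$ rising trails. Along each trail, the $x$-coordinates of the left vertices are strictly monotone, and so are those of the right vertices. In particular, the trail is a path.

Let $e_1,e_2,\dots$ be its edges, and suppose a vertical line meets $e_i$ and $e_j$, where $j\ge i+2$. By monotonicity, it meets all of $e_i,\dots,e_j$. On this line, each of these edges is at least as high as its predecessor, with equality only at their common vertex. Equality cannot hold twice in a row, so $e_j$ is strictly higher than $e_i$. Hence the path is plane.
\end{proof}

\subsection{Layered paths}

For dense graphs we use a different reason for planarity, which survives when paths are joined.

\begin{definition}[Layered paths]
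A path $v_0v_1\dots v_k$ in a box $(A,B)$ is \emph{layered in $(A,B)$} if for each $i<k$, some line through a point of $A$ and a point of $B$ has $v_0,\dots,v_i$ on or below it and $v_{i+1},\dots,v_k$ on or above it.
\end{definition}

\begin{proposition}\label{layered}
Every layered path is a zigzag.
\end{proposition}

\begin{proof}
Each line in the definition contains only two of our points. We may therefore perturb it so that $v_0,\dots,v_i$ are strictly below and the other vertices strictly above it. Any two non-consecutive edges are separated by one of the new lines, so the path is plane. For $0<i<k$, a convex combination of the lines for $i-1$ and $i$, viewed as affine functions of $x$, passes through $v_i$. It has $v_{i-1}$ below and $v_{i+1}$ above it, so the path is rising.
\end{proof}

\section{Boxes with few inversions}\label{linking}

Fix $0<\delta<1$, and choose an integer $r\ge2$ so large that
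\[ L:=120\log_2(4r)\le r^{\delta/10}. \]
Let $n$ be large in terms of $\delta$ and $r$, and let $t=\lceil n^\delta\rceil$. A \emph{box of order $h$} is a box of size at most $tr^h$, together with the integer $h\ge0$. We consider only orders with $r^h\le n$, so that
\begin{equation}\label{small}
5^h\le L^h\le n^{\delta/10}.
\end{equation}

\subsection{Subdividing a box}

The following subdivision is modelled on that in~\cite{PRT}. Let $\beta=(A,B)$ have order $h\ge1$, and put $s=tr^{h-1}$. We subdivide $\beta$ if and only if $\inv(\beta)<s^2/2$.

In that case, fewer than $s$ points of $A$ are incomparable with $s$ or more points of $A$. Set these points aside. List the others according to a linear extension of $<_B$, and cut the list into consecutive \emph{blocks} of exactly $s$ points, followed by a remainder of fewer than $s$ points. There are at most $r$ blocks. The blocks, the remainder and the set of points put aside are the \emph{parts} of $A$. Treat $B$ in the same way. The \emph{children} of $\beta$ are the boxes of order $h-1$ formed by a part of $A$ and a part of $B$. Repeating the procedure defines the \emph{descendants} of $\beta$, among which we count $\beta$ itself.

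\begin{proposition}\label{subdivide}
Suppose $\beta$ is subdivided.
\begin{itemize}
\item[\rm(i)] If $j\ge i+3$, then on either side, every point of the $i$th block is less than every point of the $j$th block in the partial order.
\item[\rm(ii)] The children of $\beta$ have at most $5\inv(\beta)$ inversions in total.
\end{itemize}
\end{proposition}

\begin{proof}
Take a point from each of the two blocks in (i). At least $2s$ points lie between them in the list, and each of the two is incomparable with fewer than $s$ points. So some point between them is comparable with both, and (i) follows.

Let $a,a'\in A$. If the line $aa'$ splits the $i$th and $j$th blocks of $B$, choose $b$ in the $i$th block above it and $b'$ in the $j$th block below it. Then $b'$ is below the line $ab$, so $j<i+3$ by (i). Thus $aa'$ splits at most three blocks, and at most five parts, of $B$. It splits no part unless it splits $B$. The same holds with $A$ and $B$ exchanged, which gives (ii).
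\end{proof}

\subsection{Joining zigzags}

We will join paths in different children by short paths. The edges available for this purpose are specified by a coloring, with one color for each order.

\begin{definition}[Well colored graphs]\label{well}
Let $G$ be a graph in $\beta$ whose edges are colored with positive integers. Then $G$ is \emph{well colored in $\beta$} if the following holds for each subdivided descendant $\beta'$ of $\beta$, of order $h'$ say, and each block $Z$ of $\beta'$. For any one or two points of $\beta'$ on the side opposite to $Z$, at least $n^{-\delta/4}|Z|$ points of $Z$ are joined to all of them by edges of $G$ of color $h'$.
\end{definition}

\begin{proposition}\label{join}
Let $G$ be well colored in a box $\beta$ of order $h$. Then $G$ contains at most $3t(Lr)^h$ edge-disjoint paths, layered in $\beta$, which miss at most $5^ht^2\inv(\beta)$ edges of $G$, and such that each point is an end of at most $3(2r)^h$ of them.
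\end{proposition}

\begin{proof}
We use induction on $h$. Let $\beta=(A,B)$, and first let $h=0$. If $\inv(\beta)\ge1$, take no paths. Otherwise $<_A$ and $<_B$ are linear orders, and we apply Proposition~\ref{trails} with one run at each vertex. A rising trail $v_0v_1\dots$ has $v_{i-1}<v_{i+1}$ in these orders for all $i$. So it is a path, and the lines $v_iv_{i+1}$ show that it is layered. Each point is an end of at most three paths, so there are at most $3t$ paths.

Now let $h\ge1$ and $s=tr^{h-1}$. If $\beta$ is not subdivided, then $|G|\le r^2s^2\le2r^2\inv(\beta)\le t^2\inv(\beta)$, and again we take no paths. So assume that $\beta$ is subdivided.

We shall apply the induction hypothesis once to each child. Before that, some edges of color $h$ in the child may have been used to join paths in other children. We apply the hypothesis to the remaining edges of $G$ in the child, which still form a well colored graph. Every path obtained and every joining edge will be part of a final path. Therefore the bound on missed edges follows from Proposition~\ref{subdivide}(ii). Each point lies in at most $r+2\le2r$ children, so it is an end of at most $3(2r)^h$ paths from the children, and joining creates no new ends. It remains to carry out the joining and count the final paths.

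At most $4r+4\le6r$ children involve a part which is not a block. We apply the induction hypothesis to these at once and leave their paths as they are.

Next divide the blocks on each side into three families according to their index modulo $3$. This divides the other children into nine \emph{grids}, which we treat separately. Fix a grid, and renumber its blocks as $A_1,A_2,\dots$ and $B_1,B_2,\dots$. By Proposition~\ref{subdivide}(i),
\begin{equation}\label{ordered}
A_1<_B A_2<_B\cdots\qquad\mbox{and}\qquad B_1<_A B_2<_A\cdots.
\end{equation}
Write $(i,j)$ for the child $(A_i,B_j)$. Its \emph{diagonal} is the number $D=j-i+r\in\{1,\dots,2r-1\}$. Let $w(D)$ be the largest power of two dividing $D$. We process the diagonals in increasing order of $w(D)$, and those with equal $w(D)$ in increasing order of $D$. This order has the following property:
\begin{equation}\label{later}
\mbox{if the integer $c$ is odd or positive, then diagonal $D+c\,w(D)$ comes after $D$.}
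\end{equation}

To process a diagonal $D$ with $w=w(D)$, first apply the induction hypothesis to all its children. Divide these children $(i,j)$ into at most $6w$ \emph{chains} according to the residue of $i$ modulo $6w$. Number the paths in each child $1,2,\dots$. For each chain and each $u$, we join the $u$th paths of those children in the chain which have one, in increasing order of $i$.

Suppose the last vertex $v$ of a path in $(i,j)$ is to be joined to the first vertex $v'$ of a path in $(i+6cw,j+6cw)$, where $c\ge1$. We use a \emph{link}, that is, a path
\[ v,\ a,\ b,\ a',\ v'\qquad\mbox{with } a\in A_{i+w},\quad b\in B_{j+3w},\quad a'\in A_{i+4w}, \]
where $a$ is omitted if $v\in A$, and $a'$ is omitted if $v'\in A$. The possible edges of a link lie on the following diagonals:
\[
\begin{array}{c|c|c|c|c|c}
va & ab & vb & ba' & a'v' & bv'\\ \hline
D-w & D+2w & D+3w & D-w & D+(6c-4)w & D+(3-6c)w
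\end{array}
\]
By (\ref{later}), none of these diagonals has been processed yet.

\medskip

{\bf Claim 1.} \emph{The links can be chosen edge-disjoint, using only edges of color $h$.}

\smallskip

{\bf Proof.} Choose the links one at a time, allowing each point to be an inner vertex of at most $z=\lceil n^{\delta/2}\rceil$ links. For each link, choose $a$ and $a'$ first, if they are needed, and then $b$. Each choice asks for a common neighbor in color $h$, within a given block, of at most two given points. By Definition~\ref{well}, there are at least $n^{-\delta/4}s$ candidates.

By (\ref{small}), the total number of links is at most $r^2\cdot3t(Lr)^{h-1}\le3r^2n^{\delta/10}s$. So at most $9r^2n^{-2\delta/5}s$ candidates are already inner vertices of $z$ links. Since $s\ge t\ge n^\delta$, the number of edges of earlier links at any given point is at most
\[ 3(2r)^h+2z\le 3rn^{-9\delta/10}s+4n^{-\delta/2}s. \]
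For large $n$, fewer than $n^{-\delta/4}s$ candidates are therefore excluded, and a choice is possible. \hfill$\Box$

\medskip

{\bf Claim 2.} \emph{Each joined path is a path, and is layered in $\beta$.}

\smallskip

{\bf Proof.} The constituent paths and the inner vertices of the links occupy distinct blocks, and on each side the blocks are visited in increasing order. In particular, no vertex is repeated.

Cut the joined path at one of its edges. If this edge belongs to a constituent path in $(i,j)$, use the line through a point of $A_i$ and a point of $B_j$ given by the induction hypothesis. By (\ref{ordered}), all blocks visited before that constituent path are below the line, and all blocks visited after it are above.

If the edge belongs to a link, then the initial segment has vertices on both sides of the $y$-axis. Use the line through the edge of its upper convex hull which crosses the axis. The initial segment is on or below this line. Each later vertex lies in a later block than the end of the hull edge on the same side, so it is above the line by (\ref{ordered}). \hfill$\Box$

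\medskip

Each chain yields at most $3t(Lr)^{h-1}$ paths. At most $2r/w$ diagonals have $w(D)=w$, and $w(D)$ takes at most $\log_2(4r)$ values. So the nine grids have at most $108r\log_2(4r)$ chains. Including the children outside the grids, the number of final paths is at most
\[ \bigl(108r\log_2(4r)+6r\bigr)\cdot3t(Lr)^{h-1}\le3t(Lr)^h. \qedhere \]
\end{proof}

\section{Covering by boxes with few inversions}\label{covering}

We use two known results. The first is a consequence of the partition theorem of Matou\v{s}ek~\cite{Matousek}, and the second is the positive fraction Erd\H{o}s--Szekeres theorem of Suk and Zeng~\cite{SZ}, who also applied it to mutually avoiding sets.

\begin{theorem}[Matou\v{s}ek]\label{matousek}
For integers $2\le s<N$, any $N$ points in the plane have a partition into classes, each with at least $s$ and fewer than $2s$ points, such that every line splits $O(\sqrt{N/s})$ classes.
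\end{theorem}

\begin{theorem}[Suk and Zeng]\label{sukzeng}
There is $c_0>0$ such that every sequence of $N\ge k^2$ distinct real numbers has a subsequence consisting of $k$ consecutive segments of equal length at least $c_0N/k^2$, with the following property. Either all pairs of terms from different segments are increasing, or all such pairs are decreasing.
\end{theorem}

The connection with inversions is as follows.

\begin{proposition}\label{sequence}
For a box $(Z,Y)$, the points of $Z$ can be identified with the terms of a sequence of distinct real numbers so that a pair is decreasing exactly when its line splits $Y$.
\end{proposition}

\begin{proof}
We may assume $Y\ne\emptyset$. For $a\in Z$, let $\sigma^-(a)$ and $\sigma^+(a)$ be the least and greatest slopes of the lines from $a$ to points of $Y$. If $a<_Y a'$, then both $\sigma^-$ and $\sigma^+$ are strictly smaller at $a'$ than at $a$.

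Suppose instead that the line $aa'$ splits $Y$, with $a'$ to the left of $a$. Its slope $\sigma$ lies strictly between $\sigma^-(a)$ and $\sigma^+(a)$. For $y\in Y$, the slope of $a'y$ is a convex combination, with positive coefficients, of $\sigma$ and the slope of $ay$. Hence $\sigma^-(a)<\sigma^-(a')$ and $\sigma^+(a')<\sigma^+(a)$. So we may list the values of $\sigma^+$ in increasing order of $\sigma^-$.
\end{proof}

\begin{proposition}\label{cover}
There is an absolute constant $C\ge2$ with the following property. Let $q\ge2$ be an integer, $\lambda\ge1$ and $m\ge4q^3\lambda^2$, and let $(A,B)$ be a box of size at most $m$. Then there are families $\mathcal G$ and $\mathcal R$ of boxes contained in $(A,B)$ such that each edge of $(A,B)$ lies in one or two of these boxes, and
\begin{itemize}
\item[\rm(i)] $\sum_{\beta\in\mathcal G}|\beta|=O_q(\lambda m)$ and $\sum_{\beta\in\mathcal G}\inv(\beta)=O_q(m^2/\lambda)$;
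\item[\rm(ii)] $\mathcal R$ consists of at most $Cq^{3/2}$ boxes of size at most $m/q$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{matousek} with $s=\lfloor m/(2q)\rfloor$ to $A$ and to $B$, leaving a set undivided if it has at most $s$ points. We obtain at most $4q$ classes $A_i$ and at most $4q$ classes $B_j$, each with at most $m/q$ points, and every line splits $O(\sqrt q)$ classes.

Let $k=\lceil\lambda\rceil$ and $u=\lceil c_0m/(q^3k)\rceil$. Call a $u$-element set $X\subseteq A$ \emph{orderly for $B_j$} if at most $\binom u2/k$ of the lines it spans split $B_j$. For each $j$, take a maximal family $\mathcal X_j$ of disjoint sets which are orderly for $B_j$, and let $U_j$ be the set of points of $A$ that they miss. Exchanging the two sides, define in the same way a family $\mathcal Y_i$ of subsets of $B$ and a leftover set $W_i\subseteq B$ for each class $A_i$.

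For $j\ne j'$, let $Z_{jj'}$ consist of those $a\in U_j\cap U_{j'}$ such that no line through $a$ splits both $B_j$ and $B_{j'}$.

\medskip

{\bf Claim 1.} $|Z_{jj'}|<m/q^3$.

\smallskip

{\bf Proof.} Otherwise $|Z_{jj'}|\ge4\lambda^2\ge k^2$. Apply Theorem~\ref{sukzeng} to the sequence given by Proposition~\ref{sequence} for $(Z_{jj'},B_j)$. We get a set of at least $u$ points of $Z_{jj'}$, divided into $k$ equal segments. In the increasing case, no line through points of different segments splits $B_j$. In the decreasing case, all these lines split $B_j$, so none of them splits $B_{j'}$. At most a fraction $1/k$ of the pairs lie within a segment. By averaging, some $u$-element subset is orderly for $B_j$ or for $B_{j'}$. This contradicts the maximality of $\mathcal X_j$ or $\mathcal X_{j'}$. \hfill$\Box$

\medskip

{\bf Claim 2.} $\sum_j|U_j|=O(\sqrt q\,m)$ \emph{and} $\sum_i|W_i|=O(\sqrt q\,m)$.

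\smallskip

{\bf Proof.} By Claim 1, at most $8m/q$ points lie in some $Z_{jj'}$, and they contribute at most $32m$ to the first sum. Let $a$ be any other point of $A$ which lies in at least two sets $U_j$. The slopes of the lines through $a$ that split $B_j$ form an open interval. The intervals for those $j$ with $a\in U_j$ intersect pairwise, so they have a common point. Thus one line splits all these classes $B_j$, and there are $O(\sqrt q)$ of them. The second sum is bounded in the same way. \hfill$\Box$

\medskip

Cut each $U_j$ and each $W_i$ into as few pieces with at most $m/q$ points as possible. Let $\mathcal R$ consist of the boxes $(U,B_j)$ with $U$ a piece of $U_j$, and the boxes $(A_i,W)$ with $W$ a piece of $W_i$. Then (ii) follows from Claim 2. Let $\mathcal G$ consist of the boxes
\[ (X\cap A_i,\ Y\cap B_j)\qquad\mbox{for all $i$, $j$, $X\in\mathcal X_j$ and $Y\in\mathcal Y_i$.} \]
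There are at most $16q^2(m/u)^2$ of these. Each has size at most $u$ and at most $2\binom u2/k\le u^2/\lambda$ inversions, which gives (i).

Finally, let $a\in A_i$ and $b\in B_j$. If $a\notin U_j$ and $b\notin W_i$, then $ab$ lies in exactly one box of $\mathcal G$ and in none of $\mathcal R$. Otherwise it lies in one or two boxes of $\mathcal R$ and in none of $\mathcal G$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{almost} on plane paths}\label{proofs}

Both results follow from a statement about a single box.

\begin{theorem}\label{box}
Let $0<\gamma<1/2$ and $0<\varepsilon<1$. Every box of size at most $n$ contains $O(n^{1+\gamma+\varepsilon})$ edge-disjoint zigzags which miss $O(n^{2-\gamma+\varepsilon})$ of its edges.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon/4$, and take $r$, $L$ and $t$ as in Section~\ref{linking}. With $C$ from Proposition~\ref{cover}, choose $q$ so that $C\le q^{\delta/20}$. We may assume $n$ is large. Put
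\[ m_j=nq^{-j}\qquad\mbox{and}\qquad\lambda_j=n^\gamma q^{-j/2}, \]
and let $J$ be the least integer with $\lambda_J<1$. Then $q^J\le qn^{2\gamma}\le n$, so $2^J\le C^J\le n^{\delta/20}$. Also $m_j/\lambda_j^2=n^{1-2\gamma}\ge4q^3$ for all $j$.

Start with the given box at stage $0$. At stage $j<J$, apply Proposition~\ref{cover} with $m_j$ and $\lambda_j$ to every current box. Keep the boxes in the families $\mathcal G$, and pass those in the families $\mathcal R$ to stage $j+1$. Discard boxes without edges. There are at most $(Cq^{3/2})^j$ current boxes at stage $j$. Hence the collection $\mathcal B$ of all kept boxes satisfies
\begin{align}
\sum_{\beta\in\mathcal B}|\beta|&=O\Bigl(\sum_{j<J}C^jq^{3j/2}\lambda_jm_j\Bigr)=O(n^{1+\gamma+\delta}),\label{sizes}\\
\sum_{\beta\in\mathcal B}\inv(\beta)&=O\Bigl(\sum_{j<J}C^jq^{3j/2}m_j^2/\lambda_j\Bigr)=O(n^{2-\gamma+\delta}).\label{inversions}
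\end{align}
Each edge lies in at most $2^J$ members of $\mathcal B$. An edge in no member lies in a current box at stage $J$, so the number of such edges is at most
\begin{equation}\label{rest}
(Cq^{3/2})^Jm_J^2=C^Jq^{-J/2}n^2\le n^{2-\gamma+\delta}.
\end{equation}

Give each $\beta\in\mathcal B$ the least order $h\ge0$ with $tr^h\ge|\beta|$. Since $t\ge r$, we have $r^h\le|\beta|\le n$, and $h\le H:=\lceil\log_2n\rceil$. Fix the subdivisions of all descendants of these boxes; they depend only on the points.

Independently for each edge lying in a member of $\mathcal B$, choose uniformly at random one member containing it and one color from $\{1,\dots,H\}$. Let $G_\beta$ be the colored graph of edges assigned to $\beta$. A given edge of $\beta$ is assigned to $\beta$ with a given color with probability at least $1/(2^JH)\ge n^{-\delta/10}$.

Each count in Definition~\ref{well} is now a sum of $|Z|\ge n^\delta$ independent indicator variables, with mean at least $n^{-\delta/5}|Z|$. By Chernoff's inequality, it is less than $n^{-\delta/4}|Z|$ with probability at most $\exp(-n^{4\delta/5}/8)$. There are only polynomially many such counts. So we may fix the choices so that every $G_\beta$ is well colored in $\beta$.

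Apply Proposition~\ref{join} to each of the edge-disjoint graphs $G_\beta$. By (\ref{small}), it gives $O(n^{2\delta}|\beta|)$ paths which miss $O(n^{3\delta}\inv(\beta))$ edges of $G_\beta$. These paths are zigzags by Proposition~\ref{layered}. By (\ref{sizes}), (\ref{inversions}) and (\ref{rest}), we have $O(n^{1+\gamma+3\delta})$ zigzags in all, and they miss $O(n^{2-\gamma+4\delta})$ edges.
\end{proof}

{\bf Proof of Theorem \ref{almost}.} We may assume $\varepsilon<1$. Divide the points as equally as possible by a vertical line, translate this line to the $y$-axis, and apply Theorem~\ref{box} to the edges crossing it. Repeat within each half. At depth $j$ there are at most $2^j$ boxes, each of size $O(n/2^j)$. For fixed $\alpha>1$,
\begin{equation}\label{dyadic}
\sum_{j\ge0}2^j(n/2^j)^\alpha=O(n^\alpha).
\end{equation}
Taking $\alpha=1+\gamma+\varepsilon$ and $\alpha=2-\gamma+\varepsilon$ gives the two bounds. \hfill$\Box$

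\medskip

{\bf Proof of Theorem \ref{main}.} Again assume $\varepsilon<1$. In a box of size at most $n$, Theorem~\ref{box} with $\gamma=1/3$ gives $O(n^{4/3+\varepsilon})$ edge-disjoint zigzags and leaves $O(n^{5/3+\varepsilon})$ edges. By Proposition~\ref{sparse}, these edges have a partition into
\[ O\bigl(\sqrt{n\cdot n^{5/3+\varepsilon}}\bigr)=O(n^{4/3+\varepsilon}) \]
further zigzags. Halving repeatedly as above and using (\ref{dyadic}) with $\alpha=4/3+\varepsilon$, we obtain $p(n)=O(n^{4/3+\varepsilon})$. \hfill$\Box$

\section{Concluding remarks}

$\bullet$ We do not know whether $p(n)=n^{1+o(1)}$. By Theorem~\ref{almost}, almost all edges can be handled with nearly this few paths. The exponent $4/3$ comes from balancing that theorem against Proposition~\ref{sparse}, which uses no information about the leftover edges except their number.

\medskip

$\bullet$ A plane path is the union of two plane matchings. So Theorem~\ref{main} also gives a partition of every complete geometric graph into $O(n^{4/3+\varepsilon})$ plane matchings, compared with $O(n^{3/2})$ in~\cite{ADHNU}. The links of Section~\ref{linking} are needed only because we ask for edge-disjoint paths.

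\end{document}
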